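\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\SLC}{\mathcal{SLC}_0}
\newcommand{\bth}{\bar\theta_n}
\newcommand{\tth}{\tilde\theta_n}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\avg}{avg}

\title{Adaptivity and second order optimality of the untruncated\\ one step estimator in the symmetric log-concave location model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laha (2021) estimated the center of a symmetric log-concave density by one step estimators built from log-concave maximum likelihood estimators. She proved adaptivity when the score is Lipschitz and a slowly vanishing fraction of the data is trimmed, and conjectured that trimming is unnecessary. We prove the conjecture for all three of her estimators and for every symmetric log-concave density with finite Fisher information. For the estimator based on the symmetric maximum likelihood estimator, we also bound the remainder in the efficient linear expansion by an explicit functional of the density. On neighborhoods of every density in the model, no estimator improves this bound by more than a constant factor. For Lipschitz scores the optimal remainder has order $n^{-1/5}$, and the same tuning-free estimator attains it.
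\end{abstract}

\section{Introduction}

Consider a sample from $g_0(\cdot-\theta_0)$, where the density $g_0$ is symmetric about zero and otherwise unknown. An estimator of $\theta_0$ is adaptive if it attains the information bound of the model in which $g_0$ is known. Following Stein \cite{stein}, such estimators were constructed by van Eeden \cite{eeden}, Beran \cite{beran}, Sacks \cite{sacks} and Stone \cite{stone}. They all involve tuning parameters, because the score has to be estimated.

When $g_0$ is log-concave, the maximum likelihood estimator (MLE) of the density supplies a score estimate without tuning. Laha \cite{laha} used it to build three one step estimators. Her Theorems 1 and 2 establish adaptivity under two restrictions. First, a fraction $\eta_n$ of each tail is discarded, and the smallest levels permitted for the three estimators have orders $n^{-1/10}$, $n^{-4/25}$ and $n^{-2/25}$. Second, the score must be Lipschitz. This rules out kinks in $\log g_0$, as well as every compactly supported density with finite Fisher information. The estimator she recommends in practice is untruncated. She conjectures that it is adaptive, and leaves open whether the Lipschitz assumption is needed.

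We remove both restrictions (Theorem~\ref{thm:main}). We then ask how closely the untruncated estimator follows the efficient linear statistic of an oracle who knows $g_0$. Theorem~\ref{thm:rate} bounds the difference for the estimator based on the symmetric MLE, and Theorem~\ref{thm:lower} gives a matching lower bound for all estimators. No logarithmic factor separates the two. Thus, in a local minimax sense, tuning cannot improve even the order of the remainder.

Several lines of work are related. The approach of \cite{laha} was carried to the two-sample problem in \cite{saha}. Compton and Valiant \cite{cv} and Wang and Gao \cite{wg} obtain finite sample oracle rates for other location estimators, up to logarithmic and constant factors respectively. Their results allow infinite Fisher information but do not give the efficient constant. The link between second order terms and derivative estimation is known for smoothing methods \cite{mp,dgt}. For log-concave densities, Lewis et al.\ \cite{lewis} find minimax rates of score estimation, up to logarithms, with a multiscale estimator. The exponents in our examples are half of theirs for squared loss. They also note that the available theory of the log-concave MLE, including the tail results of Ryter and D\"umbgen \cite{ryter}, does not suffice for their problem.

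Our main tool is a weighted Marshall inequality that controls the log-concave MLE out to the extreme observations. Unweighted inequalities of this type appear in \cite{drw} for convex densities and in \cite{kgs} for special log-concave densities. We work on blocks between geometrically spaced quantiles, as in \cite{wg}, and describe tails by the density quantile function, as in \cite{lewis}. Conditioning on absolute residuals and moving the center by contiguity are classical devices \cite[Section 25.8]{vdv}. They usually require a discretized preliminary estimator, which we avoid by a monotonicity argument.

\subsection{Notation and terminology}

Let $\SLC$ be the class of log-concave densities symmetric about zero, and $\G$ the subclass with finite Fisher information $\I_g$. Members of $\G$ are absolutely continuous \cite[Theorem 3]{huber}. We write $\psi_g=\log g$ and $H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$. The $N(0,\lambda^2)$ density is $\varphi_\lambda$. The relation $x\lesssim y$ means $x\le Cy$ for a constant $C$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

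At a kink, the derivative of a concave log-density may be any value between its one-sided derivatives. At an endpoint of the support it may be any value between zero and the inward derivative. Outside the support it is zero.

If $g\in\SLC$ has distribution function $G$, its density quantile function is $J_g=g\circ G^{-1}$. The map $g\mapsto J_g$ is a bijection onto the positive concave functions on $(0,1)$ that are symmetric about $1/2$ \cite[Proposition A.1]{bobkov}, with $G^{-1}(u)=\int_{1/2}^u dv/J_g(v)$ and $J_g'=\psi_g'\circ G^{-1}$. For $g\in\G$ we have $J_g(0+)=0$ and $\I_g=\int_0^1J_g'^2$. Concavity and Hardy's inequality give
\begin{equation}\label{hardy}
\int_0^vJ_g'(u)^2du\le\int_0^v\frac{J_g(u)^2}{u^2}du\le4\int_0^vJ_g'(u)^2du,\qquad v\le1/2.
\end{equation}

\subsection{Problem set up}

We observe independent $X_1,\dots,X_n$ with density $g_0(\cdot-\theta_0)$, where $g_0\in\G$. The remainder of an estimator $T_n$ at $(\theta,g)$ is
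\[
R_n(T_n;\theta,g)=\sqrt{n\I_g}\,(T_n-\theta)+\frac1{\sqrt{n\I_g}}\sum_{i=1}^n\psi_g'(X_i-\theta).
\]
If $R_n(T_n;\theta_0,g_0)\to_p0$, then $T_n$ is adaptive at $g_0$. Section~\ref{sec:os} treats adaptivity, and Section~\ref{sec:rate} treats the size of $R_n$. All proofs are in the appendix.

\section{One step estimator}\label{sec:os}

Let $\bth$ be a preliminary estimator of $\theta_0$, and let $\tilde g_n=e^{\tilde\psi_n}$ be a symmetric estimator of $g_0$. For $\eta_n\in(0,1/2)$, let $\xi_n$ be the $(1-\eta_n)$-quantile of $\tilde g_n$. For $\eta_n=0$, the untruncated case, put $\xi_n=\infty$. With $\chi_n=\tilde\psi_n'1_{[-\xi_n,\xi_n]}$, the one step estimator is
\begin{equation}\label{os}
\tth=\bth-\frac1{n\hat\I_n}\sum_{i=1}^n\chi_n(X_i-\bth),\qquad
\hat\I_n=\frac1n\sum_{i=1}^n\chi_n(X_i-\bth)^2.
\end{equation}
Let $\hat f_n$ be the log-concave MLE of the density of the $X_i$. The three choices of $\tilde g_n$ in \cite{laha} are as follows.

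\medskip\noindent\textbf{Partial MLE.} This is $\hat g_{\bth}$, where $\hat g_\theta=e^{\hat\psi_\theta}$ maximizes $\sum_i\log g(X_i-\theta)$ over $g\in\SLC$.

\smallskip\noindent\textbf{Geometric mean estimator.} This is the density $\tilde g_n^{geo}(z)\propto\{\hat f_n(\bth+z)\hat f_n(\bth-z)\}^{1/2}$.

\smallskip\noindent\textbf{Smoothed symmetrized estimator.} This is $\tilde g_n^{sm}=\frac12\{\hat f_n(\bth+\cdot)+\hat f_n(\bth-\cdot)\}*\varphi_{\lambda_n}$, where $\lambda_n^2$ is the sample variance minus the variance of $\hat f_n$ \cite{dr,cs}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $g_0\in\G$, let $\bth$ be $\sqrt n$-consistent, and let $\eta_n\in[0,1/2)$ be a possibly random sequence with $\eta_n\to_p0$. Assume one of the following:
\begin{itemize}
\item[(A)] $\tilde g_n$ is $\hat g_{\bth}$, $\tilde g_n^{geo}$ or $\tilde g_n^{sm}$;
\item[(B)] $\tilde g_n\in\SLC$ is arbitrary, $\eta_n>0$, and $H^2(\tilde g_n,g_0)=O_p(\eta_n)$.
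\end{itemize}
Then $\hat\I_n\to_p\I_{g_0}$ and $R_n(\tth;\theta_0,g_0)\to_p0$. In particular,
\[
\sqrt n(\tth-\theta_0)\to_dN(0,\I_{g_0}^{-1}).
\]
\end{theorem}

Part (A) with $\eta_n=0$ proves the conjecture of \cite[Section 2.1]{laha} on the whole model. It also shows that the tuning-free intervals $\tth\pm z_{\alpha/2}(n\hat\I_n)^{-1/2}$ have asymptotic coverage $1-\alpha$. Part (B) contains Theorem 1 of \cite{laha}. If $H(\tilde g_n,g_0)=O_p(n^{-p})$, that theorem needs a Lipschitz score and $\eta_n\gtrsim n^{-2p/5}$, while (B) needs only $\eta_n\gtrsim n^{-2p}$. The proof is in Appendix~\ref{app:main}.

\section{Rate of the remainder}\label{sec:rate}

For $g\in\G$, define the scale invariant quantity
\[
r_n(g)=\left(\frac1{\I_g}\int_{1/n}^{1/2}\frac{J_g(u)^2}{u^2}\,(nu)^{-1/3}du\right)^{1/2}+\frac1{\I_g}\int_0^{1/n}\frac{J_g(u)^2}{u^2}du.
\]
By \eqref{hardy} and dominated convergence, $r_n(g)\to0$ for each fixed $g$. Let $\mathcal L(\kappa)$ consist of those $g\in\G$ for which $\psi_g'$ is Lipschitz on $\RR$ with constant $\kappa g(0)^2$. Every density covered by the adaptivity theorems of \cite{laha} lies in some $\mathcal L(\kappa)$. The Gaussian density has $\kappa=2\pi$.

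\begin{theorem}\label{thm:rate}
Let the data have density $g(\cdot-\theta_0)$, where $g\in\G$ may depend on $n$, and suppose $\sqrt{n\I_g}(\bth-\theta_0)=O_p(1)$. Let $\tth$ be the untruncated estimator based on the partial MLE.
\begin{itemize}
\item[(A)] If $r_n(g)\to0$, then $R_n(\tth;\theta_0,g)$ and $\hat\I_n/\I_g-1$ are $O_p(r_n(g))$.
\item[(B)] If $g\in\mathcal L(\kappa)$ for a fixed $\kappa$, then both are $O_p(n^{-1/5})$.
\end{itemize}
\end{theorem}

For $t\in(0,1)$, consider the neighborhood
\[
\mathcal N_t(g_0)=\{g\in\G:\ |J_g-J_{g_0}|\le tJ_{g_0}\}.
\]
On this set $r_n(g)\asymp r_n(g_0)$, by \eqref{hardy}. The product of $\I_g$ and the variance of $g$ is bounded on $\mathcal N_t(g_0)$ and on $\mathcal L(\kappa)$. Hence, with the sample mean as $\bth$, Theorem~\ref{thm:rate} holds uniformly on these classes. Its rates cannot be improved there.

\begin{theorem}\label{thm:lower}
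\begin{itemize}
\item[(A)] For each $t\in(0,1)$ there is $c>0$ such that, for every $g_0\in\G$ and all large $n$,
\[
\inf_{T_n}\sup_{g\in\mathcal N_t(g_0)}\PP_{0,g}\big(|R_n(T_n;0,g)|\ge c\,r_n(g_0)\big)\ge c.
\]
\item[(B)] For each $\kappa>2\pi$ there is $c>0$ such that the same bound holds with $\mathcal L(\kappa)$ and $n^{-1/5}$ in place of $\mathcal N_t(g_0)$ and $r_n(g_0)$.
\end{itemize}
\end{theorem}

The two theorems are proved in Appendices~\ref{app:rate} and \ref{app:lower}. For the Laplace density, $r_n\asymp n^{-1/6}$. For the symmetrized beta density $g(x)\propto(1-x^2/r)_+^{r/2}$ with $r>2$, we have $J_g(u)\asymp u^{r/(r+2)}$ on $(0,1/2]$, and so
\[
r_n(g)\asymp\begin{cases}n^{-1/6},&r>4,\\ n^{-1/6}\sqrt{\log n},&r=4,\\ n^{-(r-2)/(2r+4)},&2<r<4.\end{cases}
\]
At $r=2.1$ the rate is $n^{-1/82}$. This is consistent with the simulations of \cite{laha}, where every method performs poorly at that density.

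\begin{remark}
Along a sequence of densities, $r_n(g)\to0$ is equivalent to Lindeberg's condition for the oracle sum $\sum_i\psi_g'(X_i-\theta_0)$. Indeed, take $\I_g=1$ and let $\tau=\int_0^{1/n}J_g'^2$. For $K\ge1$ we have $\int_0^{K/n}J_g'^2\le K\tau$, so \eqref{hardy} shows that $r_n(g)\to0$ if and only if $\tau\to0$. By Chebyshev's inequality, the Lindeberg integral $D_\e=\int J_g'^21\{|J_g'|>\e\sqrt n\}$ satisfies $\tau-\e^2\le D_\e\le2\tau/\e^2$ for $\e\le1$.
\end{remark}

\section{Discussion}

In the symmetric log-concave model, finite Fisher information suffices for all three one step estimators to be adaptive without truncation, sample splitting or discretization. Second order optimality is proved only for the partial MLE. That proof uses the fact that $\hat g_\theta$ depends only on the absolute residuals, which is false for the other two estimators, and we do not determine their exact remainders. Theorem~\ref{thm:lower} is a minimax statement, so the remainder at one fixed density may be smaller than $r_n$.

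\appendix
\section*{Appendix}

We first fix notation and state Proposition~\ref{prop}, on which both upper bounds rest. In each later section the main argument comes before its lemmas. Standard facts are collected in Appendix~\ref{app:facts}.

By equivariance, take $\theta_0=0$ and $\I_g=1$. Write $g,\psi,J,G,P$ for the true density and its associated objects. In Appendices~\ref{app:prop} and \ref{app:rate}, $g$ may depend on $n$, subject to $r_n(g)\to0$. Let $\PP_{n,\theta}$ be the empirical measure of the residuals $X_i-\theta$, and put $\PP_n=\PP_{n,0}$ and $E=\PP_n-P$. The letter $A$ always denotes an interval, and $\avg_A$ is the Lebesgue average over $A$.

\paragraph{Blocks.} On $\{g>0\}$, put
\[
U(x)=1-G(|x|),\qquad h=g/U,\qquad s(x)=\int_0^xh=\operatorname{sign}(x)\log\frac1{2U(x)}.
\]
Since $h=J(U)/U$, this function is nondecreasing in $|x|$, and $|\psi'|\le h$. Since $g=hU$ is nonincreasing in $|x|$, each of $\log U$, $\log h$ and $\log g$ is $1$-Lipschitz as a function of $s$. For $j\in\mathbb Z$, define
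\begin{gather*}
x_j=s^{-1}(j),\qquad B_j=\{j-\tfrac12\le s<j+\tfrac12\},\qquad B_j^r=\{|s-j|\le r\},\\
h_j=h(x_j),\qquad u_j=e^{-|j|},\qquad N_j=nu_j,\qquad a_j=h_j\sqrt{u_j}.
\end{gather*}
For fixed $r$, the interval $B_j^r$ has length $\asymp1/h_j$, and on it $h\asymp h_j$, $U\asymp u_j$ and $g\asymp h_ju_j$. Let $\|w\|_A$ be the supremum of $|w|$ plus the total variation of $w$ on $A$, and abbreviate $\|w\|_j=\|w\|_{B_j}$. Then $\|\psi'\|_j\lesssim h_j$ and $\|g'\|_j\lesssim a_j^2$.

With $\ell=\lfloor\log n\rfloor$, set
\[
v_n^2=\sum_{|j|\le\ell}a_j^2N_j^{-1/3},\qquad\tau_n=\sum_{|j|\ge\ell}a_j^2,\qquad\rho_n=\sum_{|j|\le\ell}a_jN_j^{-0.22}.
\]
By \eqref{hardy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sizes}
\sum_ja_j^2\asymp1,\qquad r_n(g)\asymp v_n+\tau_n,\qquad
\frac{h_\ell}{\sqrt n}\asymp a_\ell\lesssim\rho_n\lesssim\Big(\sum_{|j|\le\ell}a_j^2N_j^{-2/5}\Big)^{1/2}\le v_n.
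\end{equation}

\paragraph{A good event.} For $|j|\le\ell$, let
\[
W_j=\sup_{A\subset B_j^1}\frac{\sqrt n\,|E(A)|}{\sqrt{u_j}\,\{P(A)/u_j+1/N_j\}^{0.48}}.
\]
Fact~\ref{f:emp} gives $\EE W_j^2\lesssim1$. Fix $\delta>0$ and $M\ge2$. Let $\Omega_n$ be the event that $W_j\le KN_j^{0.02}$ for all $|j|\le\ell$, at most $K$ observations have $|s(X_i)|\ge\ell$, and none has $|s(X_i)|>\ell+K$. By Markov's inequality, we can choose $K=K(\delta)$ so that $\PP(\Omega_n)\ge1-\delta$. Constants in bounds on $\Omega_n$ may depend on $\delta$ and $M$, and these bounds are asserted for large $n$.

\begin{proposition}\label{prop}
There is an integer $k=k(\delta,M)\ge15$ such that, with $m=\ell-k$ and $\B=\bigcup_{|j|\le m}B_j$, the following hold on $\Omega_n$ for all $|\theta|\le M/\sqrt n$.
\begin{itemize}
\item[(A)] Define $\nu_\theta$ by $d\PP_{n,\theta}=d\PP_n+\theta g'dx+d\nu_\theta$. For $|j|\le\ell$ and $A\subset B_j$,
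\[
|\nu_\theta(A)|\lesssim u_jN_j^{-0.72},\qquad|(\PP_{n,\theta}-P)(A)|\lesssim u_jN_j^{-0.48}.
\]
All residuals lie in $\{|s|\le\ell+K+1\}$, and $O(1)$ of them lie outside $\B$.
\item[(B)] Let $f=e^\phi$ be $\hat f_n(\theta+\cdot)$, $\hat f_n(\theta-\cdot)$ or $\hat g_\theta$, with distribution function $F$. On $B_j^2$, for $|j|\le m$,
\[
|F-G|\lesssim u_jN_j^{-0.48},\qquad|\phi-\psi|\lesssim N_j^{-0.24},\qquad|\phi'|\lesssim h_j.
\]
\item[(C)] On the support of $f$ we have $|\phi'|\lesssim h_\ell$ and $f\gtrsim h_\ell/n$. At its endpoints, $f\asymp h_\ell/n$.
\end{itemize}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Here $g$ is fixed. Constants may also depend on $g$ and on the $O_p$ bound in case (B). Choose $M$ with $\PP(|\bth|>M/\sqrt n)\le\delta$, and write $\chi=\chi_n$. The next lemma, proved in Appendix~\ref{app:key}, contains all that we need about $\chi$.

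\begin{lemma}\label{l:key}
There are events $\Omega_n'\subset\Omega_n\cap\{|\bth|\le M/\sqrt n\}$ of probability at least $1-3\delta$, a random integer $L\le m$, and a random $\Lambda\in[h_L,\infty]$ with the following properties. On $\Omega_n'$, both $L$ and $\Lambda$ tend to infinity in probability. Moreover, with $\e_j=e^{-(L-|j|)/5}+h_j/\Lambda$,
\begin{itemize}
\item[(i)] $\|\chi\|_j\lesssim h_j$ and $\sup_{A\subset B_j}|\int_A(\chi-\psi')dx|\lesssim\e_j$ for $|j|\le L$;
\item[(ii)] $\|\chi\|_j\lesssim h_L(|j|-L)^2$ for $L<|j|\le m$;
\item[(iii)] $\max_i|\chi(X_i-\bth)|=o(\sqrt n)$.
\end{itemize}
\end{lemma}

We work on $\Omega_n'$. By (iii), the $O(1)$ residuals outside $\B$ contribute $o(1)$ to both $\sqrt n\,\PP_{n,\bth}\chi$ and $\hat\I_n$.

\paragraph{First step: consistency of the information estimate.}
Apply Fact~\ref{f:bv} to $w=\chi-\psi'$ and the measure $w\,dx$. By (i),
\begin{equation}\label{l2}
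\int_{B_j}(\chi-\psi')^2dP\lesssim a_j^2\e_j,\qquad|j|\le L.
\end{equation}
Here $\e_j\le2$, and $\e_j\to_p0$ for fixed $j$. With (ii), this gives
\begin{equation}\label{l2all}
\int(\chi1_\B-\psi')^2dP\lesssim\sum_{|j|\le L}a_j^2\e_j+\sum_{|j|\ge L}a_j^2\to_p0.
\end{equation}
Since $\|\chi^2\|_j\lesssim\|\chi\|_j^2$, Proposition~\ref{prop}(A) and Fact~\ref{f:bv} give
\[
\Big|\int_\B\chi^2d(\PP_{n,\bth}-P)\Big|\lesssim\sum_{|j|\le L}a_j^2N_j^{-0.48}+a_L^2\to_p0.
\]
Hence $\hat\I_n\to_p1$.

\paragraph{Second step: the effect of the preliminary estimator.}
In the same way, $\sqrt n|\int_\B\chi\,d\nu_{\bth}|\lesssim\rho_n+a_L$. Also $\int_\B\chi g'\to_p1$ by \eqref{l2all}, and $\int_\B\chi\,dP=0$ by symmetry. Therefore
\begin{equation}\label{num}
\sqrt n\,\PP_{n,\bth}\chi=\sqrt n\int_\B\chi\,dE+\sqrt n\,\bth+o_p(1).
\end{equation}

\paragraph{Third step: the empirical process term.}
For $|j|\le L$, split $B_j$ into $\lceil\e_j^{-1/2}\rceil$ intervals of equal probability. On each of them, $\sup|w|$ is at most the $P$-average of $|w|$ plus the variation of $w$. By \eqref{l2}, the norms $\|w\|_A$ of these intervals thus sum to $O(h_j)$. As $\e_j\ge N_j^{-1/5}$, Fact~\ref{f:bv} yields
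\begin{equation}\label{cell}
\sqrt n\Big|\int_{B_j}(\chi-\psi')dE\Big|\lesssim a_jW_j\e_j^{0.24}.
\end{equation}
For fixed $j$ this is $o_p(1)$. To sum over large $|j|$, put
\[
V_i=h_i\sum_{i\le|j|\le\ell}(1+|j|-i)^2\sqrt{u_j}\,W_j,\qquad V^*_q=\max_{q\le i\le\ell}V_i.
\]
Minkowski's inequality gives $\EE V_i^2\lesssim a_i^2$, so $\EE(V_q^*)^2\lesssim\sum_{i\ge q}a_i^2$. Suppose $L\ge q$. Since $a_jW_j\le V_{|j|}$, the geometric part of $\e_j$ contributes $O(V_q^*)$ to the sum of \eqref{cell} over $q\le|j|\le L$. For the other part, group these indices according to the integer $d\ge0$ with $e^{-d-1}<h_j/\Lambda\le e^{-d}$. Within a group, $\sum a_jW_j\le eV_i$, where $i$ is the least $|j|$ in the group. This part therefore contributes $O(V_q^*\sum_de^{-0.24d})=O(V_q^*)$ as well.

By (ii), the blocks $L<|j|\le m$ contribute $O(V_L)$ to $\sqrt n\int_\B\chi\,dE$. Finally, the signs of the $X_i$ are independent given the $|X_i|$, so Doob's inequality gives
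\[
\EE\sup_{y\ge q}\Big(\sqrt n\int_{|s|\ge y}\psi'dE\Big)^2\le4\int_{|s|\ge q}\psi'^2dP.
\]
Letting $n\to\infty$ and then $q\to\infty$, we obtain $\sqrt n\int_\B\chi\,dE=\sqrt n\,\PP_n\psi'+o_p(1)$. By \eqref{os} and \eqref{num}, $\sqrt n\,\tth=-\sqrt n\,\PP_n\psi'+o_p(1)$. Since $\delta$ is arbitrary, the theorem follows.\qed

\subsection{Proof of the key lemma}\label{app:key}

\begin{proof}[Proof of Lemma~\ref{l:key}]
We begin with case (A) and $\eta_n=0$. For $\hat g_{\bth}$ and $\tilde g_n^{geo}$, the function $\tilde\psi_n$ is concave, and Proposition~\ref{prop} gives the lemma with $L=m$ and $\Lambda=\infty$. Here (iii) uses $h_\ell=o(\sqrt n)$, and normalizing constants do not affect $\chi$.

\emph{The smoothed estimator.} Write $\lambda=\lambda_n$, $f_\pm=\hat f_n(\bth\pm\cdot)$ and $\phi_\pm=\log(f_\pm*\varphi_\lambda)$. The functions $\phi_\pm$ are concave, and differentiation of the convolution gives $\phi_\pm''\ge-\lambda^{-2}$. Let $\Lambda=c/\lambda$ for a small constant $c$, and let $L$ be the largest $j\le m$ with $h_j\le\Lambda$. By Lemma~\ref{l:lambda} below, both diverge, and we may assume $\lambda\ge n^{-0.45}$.

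For $|j|\le L$, $x\in B_j^1$ and all $y\in\RR$, Proposition~\ref{prop}(B) and log-concavity give
\[
1-Ch_j|y|\le f_\pm(x+y)/f_\pm(x)\le e^{Ch_j|y|},
\]
where $C$ is so large that the left side is negative when $x+y\notin B_j^2$. Integrating against $\varphi_\lambda$, we get $|\phi_\pm-\psi|\lesssim N_j^{-0.24}+\lambda h_j\lesssim\e_j$ on $B_j^1$, provided $c$ is small. The same bound holds for $\tilde\psi_n-\psi$, and concavity gives $|\phi_\pm'|\lesssim h_j$ on $B_j$. If $L<m$, then $1/\lambda\lesssim h_L$. For $j>L$, the block $B_j$ lies within $O((j-L)/h_L)$ of $x_L$. The bound on $\phi_\pm''$ thus gives $|\phi_\pm'|\lesssim h_L(j-L)$ on $B_j$, and likewise on $B_{-j}$.

Now $\tilde\psi_n'=\varrho\phi_+'+(1-\varrho)\phi_-'$, where $\varrho=e^{\phi_+}/(e^{\phi_+}+e^{\phi_-})$ satisfies $|\varrho'|\le|\phi_+'-\phi_-'|$. If $|\phi_\pm'|\le D$ on $B_j$, it follows that $\|\tilde\psi_n'\|_j\lesssim D+D^2/h_j$. This proves (i) and (ii).

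For (iii), view $\tilde g_n$ as the density of $Y+\lambda Z$, with $Z$ standard normal and independent of $Y$. Given $Y+\lambda Z=x$, the mean of $Z$ is $-\lambda\tilde\psi_n'(x)$, and the mean of $e^{Z^2/2}$ is $\{\sqrt{2\pi}\lambda\tilde g_n(x)\}^{-1}$. Jensen's inequality gives the bound (cf.\ \cite{jz})
\[
\tilde\psi_n'(x)^2\le2\lambda^{-2}\log\frac1{\sqrt{2\pi}\lambda\tilde g_n(x)}.
\]
All residuals lie in the support of $f_+$, which is much longer than $\lambda$. So $\tilde g_n\gtrsim1/n$ at the residuals, by Proposition~\ref{prop}(C). The maximum in (iii) is therefore $O(n^{0.45}\sqrt{\log n})$.

\emph{Truncation in case (A).} On each fixed block, the above bounds give $\tilde g_n\gtrsim g$ outside an event of vanishing probability. For $\tilde g_n^{geo}$ this uses that the normalizing factor is at least one. As $\eta_n\to_p0$, we get $s(\xi_n)\to_p\infty$, where $s=\infty$ to the right of $\{g>0\}$. Properties (i)--(iii) persist after truncation if $L$ is replaced by $\min\{L,\lfloor s(\xi_n)\rfloor-1\}$.

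\emph{Case (B).} Restrict to an event on which $H^2(\tilde g_n,g)\lesssim\eta_n$. Let $L_1=\lfloor\log(1/\eta_n)\rfloor-k'$, with $k'$ a large constant. For $|j|\le L_1$ and $A\subset B_j^2$, the Cauchy--Schwarz inequality gives $|\int_A(\tilde g_n-g)|\lesssim u_j(\eta_n/u_j)^{1/2}$. By Lemma~\ref{l:comp}, on $B_j^1$,
\[
|\tilde\psi_n-\psi|\lesssim(\eta_n/u_j)^{1/4}\le e^{-(L_1-|j|)/4},\qquad|\tilde\psi_n'|\lesssim h_j.
\]
For large $k'$, the mass of $\tilde g_n$ on $\{L_1+\frac12\le s\le L_1+1\}$ exceeds $\eta_n$, so $\xi_n$ lies beyond $B_{L_1}$. On $[x_{L_1},\xi_n]$, the score of $\tilde g_n$ is bounded by its hazard rate at $\xi_n$:
\[
|\tilde\psi_n'|\le\tilde g_n(\xi_n)/\eta_n\le\tilde g_n(x_{L_1})/\eta_n\lesssim h_{L_1}.
\]
Thus (i) and (ii) hold with $L=\min(L_1,m)$ and $\Lambda=\infty$. Also $|\chi|\lesssim h$ on $\{g>0\}$, which gives (iii).
\end{proof}

\begin{lemma}\label{l:lambda}
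For fixed $g\in\G$, we have $\lambda_n\to_p0$ and $\PP(\lambda_n\ge n^{-0.45})\to1$.
\end{lemma}

\begin{proof}
The first claim holds because $\int e^{c|x|}|\hat f_n-g|\to0$ almost surely for some $c>0$ \cite[Theorem 4]{cule}. For the second, let $\Gamma\ge0$ be as in Fact~\ref{f:mle}, with $Q=\PP_n$. The means of $\PP_n$ and $\hat f_n$ agree, so integration by parts gives $\lambda_n^2\ge2\int\Gamma$.

Fix a nonzero smooth $\zeta$ supported in $[-1,1]$. Put $b=n^{-1/4}$ and $w_y(x)=\zeta''((x-y)/b)$. Then
\[
\int w_y\,dE=\int w_y''\Gamma\,dx+b^2\int\zeta\Big(\frac{x-y}b\Big)\,d(\hat f_n-g)'(x).
\]
On $\Omega_n$, the variation of $(\hat f_n-g)'$ on $B_0^1$ is $O(1)$, by Proposition~\ref{prop}(B). Hence
\[
\int_{B_0}\Big|\int w_y\,dE\Big|dy\lesssim\lambda_n^2/b+b^3.
\]
For each $y\in B_0$, $n^{5/8}\int w_y\,dE$ has a nondegenerate normal limit. By Fubini's theorem, the set of $y\in B_0$ with $|\int w_y\,dE|\le n^{-0.64}$ has measure $o_p(1)$. Thus $\lambda_n^2\gtrsim n^{-0.89}$ on $\Omega_n$, outside an event of vanishing probability. Since $\delta$ is arbitrary, the claim follows.
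\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{app:prop}

Since $h_\ell=o(\sqrt n)$, a shift by $\theta$ changes $s$ by $o(1)$ on $\{|s|\le\ell+K+1\}$. Also $|\theta|h_j\lesssim N_j^{-1/2}$. For $x\in B_j$ and $\theta\ge0$,
\[
\nu_\theta(-\infty,x]=E(x,x+\theta]+\{G(x+\theta)-G(x)-\theta g(x)\}.
\]
Here $P(x,x+\theta]\lesssim u_jN_j^{-1/2}$, so the first term is $O(u_jN_j^{0.02-0.5-0.24})$. The second is $O(\theta^2h_j^2u_j)=O(u_j/N_j)$. Negative $\theta$ and open half-lines are treated alike. Since $|E(A)|\lesssim u_jN_j^{-0.48}$ and $|\theta\int_Ag'|\lesssim u_jN_j^{-1/2}$, part (A) follows for any fixed $k$.

The three densities in (B) are the log-concave MLEs for $\PP_{n,\theta}$, for its reflection, and for the average of the two. In the last case the MLE is symmetric by uniqueness, and hence equals $\hat g_\theta$. Call the relevant measure $Q$. Summing (A) over blocks from the nearer tail gives
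\begin{equation}\label{cdf}
|Q(x)-G(x)|\vee|Q(x-)-G(x)|\lesssim n^{-0.48}U(x)^{0.52},\qquad|s(x)|\le\ell+K+1,
\end{equation}
with a constant independent of $k$. For large $k$, the support of $f$ therefore contains $\{|s|\le m+3\}$. Lemma~\ref{l:marshall}(B) gives the bound on $F-G$. After increasing $k$, Lemma~\ref{l:comp} applies to every $|j|\le m+1$ and gives the rest of (B).

For (C), let $z$ be the last knot before the right endpoint of the support. If $z\le x_m$, the last slope is covered by (B). Otherwise $z-x_m\lesssim1/h_\ell$, so concavity and (B) give $f(z)\lesssim f(x_m)\asymp h_\ell/n$. By Fact~\ref{f:mle}, $1-F(z)\ge1/(2n)$. Hence
\[
-\phi'(z+)\le f(z)/\{1-F(z)\}\lesssim h_\ell.
\]
The left endpoint is symmetric, so $|\phi'|\lesssim h_\ell$ throughout. The endpoints lie within $O(1/h_\ell)$ of $\pm x_m$, so $f\asymp h_\ell/n$ there. The minimum of $f$ on its support is attained at an endpoint.\qed

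\subsection{Auxiliary lemmas for Proposition~\ref{prop}}

Let $Q,f,F$ be as in Fact~\ref{f:mle}, and suppose the support $S$ of $f$ lies in $\{g>0\}$. Put $p=f/g-1$. Between consecutive knots $\log(f/g)$ is convex, so $p$ is convex. For knots $a<b$, Fact~\ref{f:mle} gives
\begin{equation}\label{mass}
(Q-P)(a,b)\le\int_a^bp\,dP\le(Q-P)[a,b].
\end{equation}
For a knot $b$ and $x<b$ in $S$, it also gives $\int_x^b\{F(b)-F(y)\}dy\le\int_x^bQ(y,b]\,dy$. Equivalently,
\begin{equation}\label{knot}
\int_x^b(y-x)p(y)\,dP(y)\le\int_x^b(Q-P)(y,b]\,dy.
\end{equation}
The mirror image of \eqref{knot} holds to the right of a knot.

\begin{lemma}[Weighted Marshall inequality]\label{l:marshall}
\begin{itemize}
\item[(A)] If $a<b$ are consecutive knots with $s(b)-s(a)\le4$, then $\int_a^b|p|\,dP\lesssim\sup_{A\subset[a,b]}|(Q-P)(A)|$.
\item[(B)] Let $\alpha\in(0,1)$. If $|Q(x)-G(x)|\vee|Q(x-)-G(x)|\le\gamma U(x)^\alpha$ on $S$, then $|F-G|\le C_\alpha\gamma U^\alpha$ on $S$.
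\end{itemize}
The constants do not depend on $g$ or $Q$.
\end{lemma}

\begin{proof}
Fix consecutive knots $a<b$. By convexity, $\{p>0\}\cap[a,b]$ is covered by an interval $[a,d']$ on which $p$ is nonnegative and nonincreasing, and an interval $[d,b]$ on which it is nonnegative and nondecreasing. Either may be empty. We treat the second; the first is its mirror image.

Let $x\in[d,b)$ and $l=\min\{b-x,1/h(x)\}$. Since $g\asymp g(x)$ on $[x,x+l/e]$, the mean of $y-x$ under $P$ conditioned on $[x,b]$ is $\gtrsim l$. Both $y-x$ and $p(y)$ are nondecreasing on $[x,b]$. Chebyshev's association inequality and \eqref{knot} therefore give
\begin{equation}\label{assoc}
\int_x^bp\,dP\lesssim l^{-1}\int_x^b|(Q-P)(y,b]|\,dy.
\end{equation}
In part (A), $l\asymp b-x$. Then \eqref{assoc} bounds $\int_a^bp_+dP$, and \eqref{mass} finishes the proof.

In part (B), the bound holds at knots by Fact~\ref{f:mle}. In view of (A), we may assume $s(b)-s(a)>4$. Let $z=\min\{0,s^{-1}(s(b)-1)\}$. If $x\ge\max(d,z)$, then either $s(b)-s(x)\le1$, or $x\ge0$ and $U(y)\le U(x)e^{-h(x)(y-x)}$ for $y\ge x$. In both cases \eqref{assoc} gives $\int_x^bp\,dP\lesssim\gamma U(x)^\alpha$. If $d\le x<z$, then monotonicity and $P[z,b]\gtrsim U(z)$ give
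\[
p(x)\le p(z)\lesssim\gamma U(z)^{\alpha-1}\le\gamma U(x)^{\alpha-1}.
\]
Consequently, for every $j$,
\begin{equation}\label{pos}
\int_{B_j\cap[a,b]}p_+\,dP\lesssim\gamma u_j^\alpha.
\end{equation}

Let $x_*$ be the point of $[a,b]$ nearest to zero. Summing \eqref{pos} and using \eqref{mass}, we get $\int_a^b|p|\,dP\lesssim\gamma U(x_*)^\alpha$. Apply Fact~\ref{f:cvx} to a subinterval of $s$-length one that contains $x_*$. For $y\in[a,b]$ we have $h(x_*)|y-x_*|\le\log\{U(x_*)/U(y)\}$, so
\[
p_-(y)\lesssim\gamma U(x_*)^{\alpha-1}\Big(1+\log\frac{U(x_*)}{U(y)}\Big)\lesssim\gamma U(y)^{\alpha-1}.
\]
Thus \eqref{pos} holds with $|p|$ in place of $p_+$. For $x\in[a,b]$ with $x\ge0$,
\[
|F(x)-G(x)|\le|F(b)-G(b)|+\int_x^b|p|\,dP\lesssim\gamma U(x)^\alpha.
\]
For $x<0$, integrate from $a$ instead.
\end{proof}

\begin{lemma}\label{l:comp}
Let $f=e^\phi$ be a log-concave density with $|\int_A(f-g)|\le\e u_j$ for all $A\subset B_j^2$. If $\e$ is below an absolute constant, then $|\phi'|\lesssim h_j$ and $|\phi-\psi|\lesssim\sqrt\e$ on $B_j^1$.
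\end{lemma}

\begin{proof}
On any subinterval of $B_j^2$ of $s$-length $\sqrt\e$, the $P$-average of $f/g$ is $1+O(\sqrt\e)$. So $f$ is positive and continuous on $B_j^{7/4}$, and each such subinterval of $B_j^{7/4}$ contains a point where $|\phi-\psi|\lesssim\sqrt\e$. On each side of $B_j^{5/4}$, choose two such points at distance $\asymp1/h_j$. Concavity gives $|\phi'|\lesssim h_j$ on $B_j^{5/4}$. Then $\phi-\psi$ is $O(h_j)$-Lipschitz there, which proves the second bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Let $q=1/3$ in case (A) and $q=2/5$ in case (B). We prove both bounds with the rate
\[
e_n=\Big(\sum_{|j|\le\ell}a_j^2N_j^{-q}\Big)^{1/2}+\tau_n.
\]
In case (A), $e_n\asymp r_n(g)$. In case (B), $|\psi'(x)|\lesssim h_0^2|x|\le h_0|s(x)|$. Integrating $J'$ from zero gives $h_j\lesssim h_0(1+|j|)$, and $h_0=a_0\lesssim1$. So $r_n(g)\to0$ and $e_n\lesssim n^{-1/5}$. In both cases $a_\ell+\rho_n\lesssim e_n$, by \eqref{sizes}.

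\paragraph{First step: a uniform expansion.}
Work on $\Omega_n$, with $|\theta|,|\vartheta|\le M/\sqrt n$. Proposition~\ref{prop}(B) and Fact~\ref{f:bv} give, for $|j|\le m$,
\[
\int_{B_j}(\hat\psi_\theta'-\psi')^2dP+\Big|\int_{B_j}(\hat\psi_\theta'-\psi')g'dx\Big|\lesssim a_j^2N_j^{-0.24}.
\]
Also $\int_\B\psi'^2dP=1-O(\tau_n)$. Hence $\int_\B\hat\psi_\theta'g'$ and $\int_\B\hat\psi_\theta'^2dP$ are both $1+O(e_n)$. Parts (A) and (C) of the proposition now yield
\begin{equation}\label{info}
\PP_{n,\theta}\hat\psi_\theta'^2=1+O(e_n).
\end{equation}
Let $\bar\psi_\theta$ be $\hat\psi_\theta$ continued linearly for a distance $2M/\sqrt n$ beyond each end of its domain. It is finite at every $X_i-\vartheta$, and $\int e^{\bar\psi_\theta}=1+O(a_\ell/n)$ by part (C). Write $Z(\chi)=\sqrt n\int_\B\chi\,d\PP_n$. For $\chi=\bar\psi_\theta'$ and for $\chi=\psi'$, part (A) gives
\begin{equation}\label{lin}
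\sqrt n\,\PP_{n,\vartheta}\chi=Z(\chi)+\sqrt n\,\vartheta+O(e_n).
\end{equation}
Indeed, $\nu_\vartheta$ contributes $O(\rho_n)$, and the residuals outside $\B$ contribute $O(a_\ell)$. This holds for every version of the derivatives.

\paragraph{Second step: deterministic centers.}
Using odd versions of the derivatives, put $Y_n(\theta)=\sqrt n\,\PP_{n,\theta}(\hat\psi_\theta'-\psi')$. Given $|X_1|,\dots,|X_n|$, the function $\hat\psi_0$ is fixed and the signs of the observations are independent and uniform. So $Y_n(0)$ has conditional mean zero and conditional variance $\PP_n(\hat\psi_0'-\psi')^2$. On $\Omega_n$, this variance is at most a constant times
\[
a_\ell^2+\sum_{|j|\le m}\Big\{a_j^2N_j^{-0.48}+\int_{B_j}(\hat\psi_0'-\psi')^2dP\Big\}.
\]
By Lemma~\ref{l:local} below, and since $\delta$ is arbitrary, $Y_n(0)=O_p(e_n)$.

Let $\theta_\pm=\pm M/\sqrt n$. By equivariance, $Y_n(\theta_\pm)=O_p(e_n)$ when the true center is $\theta_\pm$. Integrating \eqref{lin} with $\chi=\psi'$ gives, on $\Omega_n$,
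\[
\sum_i\{\psi(X_i-\theta_\pm)-\psi(X_i)\}=\mp MZ(\psi')-M^2/2+O(e_n).
\]
As $\EE Z(\psi')^2\le1$ and $\delta$ is arbitrary, this log likelihood ratio is $O_p(1)$ under center zero. The law with center zero is therefore contiguous with respect to the law with center $\theta_\pm$. Hence $Y_n(\theta_\pm)=O_p(e_n)$ under center zero too.

\paragraph{Third step: a data-dependent center.}
Put $\Psi(\vartheta,\theta)=\sum_i\bar\psi_\theta(X_i-\vartheta)$. After normalization, $e^{\bar\psi_\theta}$ belongs to $\SLC$. The definition of $\hat g_\vartheta$ thus gives $\Psi(\vartheta,\theta)\le\Psi(\vartheta,\vartheta)+Ca_\ell$ on $\Omega_n$. Add the same inequality with $\theta$ and $\vartheta$ interchanged, and use \eqref{lin}:
\[
2Ca_\ell\ge n\int_\theta^\vartheta\PP_{n,y}(\bar\psi_\vartheta'-\bar\psi_\theta')\,dy
=\sqrt n(\vartheta-\theta)\{Z(\hat\psi_\vartheta')-Z(\hat\psi_\theta')\}+O(e_n).
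\]
Taking $\vartheta=\theta_\pm$, we find that for all $|\theta|\le(M-1)/\sqrt n$,
\[
Z(\hat\psi_{\theta_+}')-O(e_n)\le Z(\hat\psi_\theta')\le Z(\hat\psi_{\theta_-}')+O(e_n).
\]
By \eqref{lin}, $Z(\hat\psi_{\theta_\pm}')=Z(\psi')+Y_n(\theta_\pm)+O(e_n)$ and $Z(\psi')=\sqrt n\,\PP_n\psi'+O(e_n)$. On $\Omega_n\cap\{|\bth|\le(M-1)/\sqrt n\}$, we conclude that
\[
\sqrt n\,\PP_{n,\bth}\hat\psi_{\bth}'=\sqrt n\,\PP_n\psi'+\sqrt n\,\bth+O_p(e_n).
\]
This event can be given probability arbitrarily close to one. Substituting the last display and \eqref{info} into \eqref{os} proves the theorem.\qed

\subsection{Auxiliary lemma for Theorem~\ref{thm:rate}}

The next proof combines the knot inequalities, in the spirit of \cite{dr}, with a locally chosen scale, as in \cite{lewis}.

\begin{lemma}\label{l:local}
For $|j|\le m$, we have $\EE\big[1_{\Omega_n}\int_{B_j}(\hat\psi_0'-\psi')^2dP\big]\lesssim a_j^2N_j^{-q}$.
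\end{lemma}

\begin{proof}
Write $N=N_j$. Let $Q$ be the symmetrization of $\PP_n$, and let $p=\hat g_0/g-1$. Fix $x\in B_j$ and $\beta\in[N^{-1/3},N^{-1/5}]$, and put $b=\beta/h_j$. Since $k\ge15$, we have $[x-3b,x+3b]\subset B_j^1$. Define
\[
\e=N^{-0.48}+\sup_{A\subset B_j^2}\frac{|(Q-P)(A)|}{h_ju_j\max\{b,\operatorname{diam}(A\cup\{x\})\}}.
\]
Applying Fact~\ref{f:emp} to $[x-2^ib,x+2^ib]\cap B_j^2$ and its reflection, for $i\ge0$, we get
\[
(\EE\e^2)^{1/2}\lesssim N^{-0.48}+\sum_{i\ge0}(2^iN\beta)^{-1/2}\lesssim(N\beta)^{-1/2}.
\]

\emph{Claim: on $\Omega_n$, every $A\subset[x-3b,x+3b]$ of length $b$ contains a point where $|p|\lesssim\e$.} If both outer thirds of $A$ contain a knot, this follows from \eqref{mass}. Otherwise, one third $A'$ lies between consecutive knots $z<z'$. Let $T=[z,z']\cap B_j^2$. If $T=[z,z']$, Lemma~\ref{l:marshall}(A) gives $\avg_T|p|\lesssim\e$. If not, $T$ has length $\asymp1/h_j$ and $p$ changes sign at most twice on $T$, so Proposition~\ref{prop}(B) gives the same bound. By Fact~\ref{f:cvx}, $p\ge-C\e$ on $T$.

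It remains to bound $p_0=\inf_{A'}p$ when $p_0>0$. By convexity, $p\ge p_0$ on an interval $T'\supset A'$ that extends to an end of $T$. If that end is a knot, \eqref{knot} or its mirror image gives $p_0|T'|^2\lesssim\e|T'|^2$. Otherwise $|T'|\asymp1/h_j$, and $p_0\lesssim\avg_T|p|\lesssim\e$. This proves the claim.

On $B_j^2$ we have $|\hat\psi_0-\psi|\asymp|p|$. Apply the claim to $[x,x+b]$, to $[x+2b,x+3b]$, and to their reflections about $x$. Comparing $\hat\psi_0'(x)$ with the two resulting chord slopes gives
\[
|\hat\psi_0'(x)-\psi'(x)|\le\omega_\beta(x)+C\e/b,\qquad\omega_\beta(x)=\psi'(x-3b)-\psi'(x+3b).
\]
Hence
\begin{equation}\label{pointwise}
\EE\big[1_{\Omega_n}\{\hat\psi_0'(x)-\psi'(x)\}^2\big]\lesssim\omega_\beta(x)^2+h_j^2/(N\beta^3).
\end{equation}
In case (B), $\omega_\beta\lesssim h_0^2b\le h_j\beta$, and the choice $\beta=N^{-1/5}$ proves the lemma.

In case (A), let $\beta$ run over the numbers $2^{-i}N^{-1/5}$ in its range. Call $\beta$ bad for $x$ if $\omega_\beta(x)>h_j(N\beta^3)^{-1/2}$. Monotonicity of $\psi'$ gives $\avg_{B_j}\omega_\beta\lesssim h_j\beta$. So $\beta$ is bad on a fraction $O(\beta(N\beta^3)^{1/2})$ of $B_j$. In \eqref{pointwise}, use the largest $\beta$ that is not bad for $x$. If there is none, use the smallest $\beta$, for which $N\beta^3\asymp1$ and $\omega_\beta\lesssim h_j$. Either way, the right side of \eqref{pointwise} is at most a constant times
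\[
h_j^2\Big\{N^{-2/5}+\sum_\beta(N\beta^3)^{-1}1\{\beta\text{ is bad for }x\}\Big\}.
\]
Its average over $B_j$ is $\lesssim h_j^2\{N^{-2/5}+\sum_\beta(N\beta)^{-1/2}\}\lesssim h_j^2N^{-1/3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We perturb the density near kinks and in the extreme tail; compare the lower bounds for score estimation in \cite{lewis}. Call $y=y_n$ a \emph{lower bound} for a class if, for every $T_n$, some $g$ in the class has $\PP_{0,g}(|R_n(T_n;0,g)|\ge cy)\ge c$. Constants depend only on $t$ or $\kappa$. The following lemma is proved in Appendix~\ref{app:cube}.

\begin{lemma}\label{l:cube}
Let $g_*\in\G$ have law $P_*$ and $\I_{g_*}\asymp1$. Let $w_j$ be finitely many even Lipschitz functions with disjoint supports and $|w_j|\le1$. All of these may depend on $n$. Suppose that $g_\omega\propto g_*\exp(\sum_j\omega_jw_j)$ lies in $\G$ for all $\omega_j\in\{0,1\}$. Put $p_j=P_*(e^{w_j}-1)$, $y_j^2=P_*w_j'^2$ and $y^2=\sum_jy_j^2$. If $y\to0$ and
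\[
nP_*w_j^2\lesssim1,\quad\|w_j'\|_\infty^2\lesssim ny_j^2,\quad\sum_j|p_j|=o(n^{-1/2}),\quad\max_\omega|\I_{g_\omega}-\I_{g_*}|=o(y),
\]
then $y$ is a lower bound for $\{g_\omega\}$ for large $n$.
\end{lemma}

For part (A), take $\I_{g_0}=1$ and use the block notation of $g_0$.

\paragraph{Part (A): perturbing kinks.}
Let $\bar J$ be the symmetric piecewise linear interpolant of $J$ at the points $u_j/2$, $j\ge0$. Let $\sigma_j$ be its slope on $[u_{j+1}/2,u_j/2]$. Put $\sigma_{-1}=0$ and $d_j=\sigma_j-\sigma_{j-1}\in[0,h_j]$. Define $g_*$ by $J_{g_*}=(1-t/2)J+(t/2)\bar J$. Its score drops by at least $td_j/2$ at $\pm x_j^*$, where $x_j^*$ is its $(1-u_j/2)$-quantile. For $0\le j\le\ell+1$, let
\[
w_j(x)=-\frac{td_j}4\big(b_j-\big||x|-x_j^*\big|\big)_+,\qquad b_j=\e N_j^{-1/3}/h_j.
\]
For a small constant $\e$, the supports are disjoint. The convex kinks of $w_j$ are absorbed by those of $\log g_*$, so every $g_\omega$ is log-concave. Also $g_\omega/g_*=1+O(\e)$, and the same holds for the ratio of tail probabilities. Since $J_{g_*}(u)$ increases and $J_{g_*}(u)/u$ decreases on $(0,1/2]$, it follows that $J_{g_\omega}/J_{g_*}=1+O(\e)$. Thus $g_\omega\in\mathcal N_t(g_0)$ when $\e$ is small.

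The support of $w_j$ has probability $\asymp u_jN_j^{-1/3}$ (unless $d_j=0$). On it, $|w_j|\lesssim N_j^{-1/3}$ and all scores are $O(h_j)$. The first two conditions of Lemma~\ref{l:cube} follow, and
\[
y_j^2\asymp d_j^2u_jN_j^{-1/3},\qquad\sum_j|p_j|\lesssim n^{-2/3},\qquad|\I_{g_\omega}-\I_{g_*}|\lesssim n^{-2/3}+v_n^2=o(v_n).
\]
Since $y\lesssim v_n\to0$, the lemma shows that $y$ is a lower bound along those $n$ for which $y\gtrsim r_n(g_0)$.

We now compare $y$ with $v_n$. We have $\sigma_j=\sum_{i\le j}d_i$, $h_j\le\sigma_j+h_{j+1}/e$ and $u_jN_j^{-1/3}=n^{-1/3}e^{-2j/3}$. The first relation and Young's convolution inequality give $\sum_{j\le\ell+1}\sigma_j^2e^{-2j/3}\lesssim\sum_{j\le\ell+1}d_j^2e^{-2j/3}$. The second gives
\[
h_je^{-j/3}\le\sigma_je^{-j/3}+e^{-2/3}h_{j+1}e^{-(j+1)/3}.
\]
Taking $\ell_2$ norms over $0\le j\le\ell$, we conclude that
\begin{equation}\label{vy}
v_n\lesssim y+a_\ell,\qquad\sigma_{\ell+1}/\sqrt n\lesssim y.
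\end{equation}

\paragraph{Part (A): perturbing the tail.}
Define $g_1\in\mathcal N_t(g_0)$ by $J_{g_1}(u)=(1-t)J(u)+t\min\{J(u),h_\ell u\}$ for $u\le1/2$. Then $g_1=g_0$ on $[-x_\ell,x_\ell]$, and
\[
\Delta:=1-\I_{g_1}=t(2-t)\Big(2\int_0^{u_\ell/2}J'^2-a_\ell^2\Big)\ge0.
\]
Thus $\Delta\to0$, and $\tau_n\lesssim\Delta+a_\ell^2$ by \eqref{hardy}. For any $T_n$,
\[
D:=R_n(T_n;0,g_0)-\I_{g_1}^{-1/2}R_n(T_n;0,g_1)=n^{-1/2}\sum_i(\psi_{g_0}'-\psi_{g_1}'/\I_{g_1})(X_i).
\]
The measure $\mu$ on $\RR^n$ with density $\prod_i\min(g_0,g_1)(z_i)$ is at most each of the two laws. So $z$ is a lower bound whenever $\mu(|D|\gtrsim z)\gtrsim1$.

The event that all $|X_i|\le x_\ell$ has $\mu$-mass $(1-u_\ell)^n\gtrsim1$. On it, $|D|\ge\Delta|\sqrt n\,\PP_n\psi_{g_0}'|$. By the central limit theorem under $g_0$, $\Delta$ is a lower bound.

Suppose next that $\sigma_{\ell+1}\le th_\ell/2$. On $A=(x_\ell,x_\ell+1/(eh_\ell))$, both densities are $\asymp h_\ell/n$, while $|\psi_{g_0}'|\le th_\ell/2$ and $|\psi_{g_1}'|\ge th_\ell$. The event that one $|X_i|$ lies in $A$ and all others are at most $x_\ell$ has $\mu$-mass $\gtrsim1$. Flipping the sign of that observation preserves $\mu$ and changes $D$ by at least $th_\ell/\sqrt n$. Hence $a'=a_\ell1\{\sigma_{\ell+1}\le th_\ell/2\}$ is a lower bound.

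By \eqref{vy}, $a_\ell\lesssim a'+y$, and therefore $r_n(g_0)\lesssim y+a'+\Delta$. For each $n$, the largest of these three terms is a lower bound of order at least $r_n(g_0)$. This proves (A).

\paragraph{Part (B).}
Let $g_*=\varphi_1$ and $b=n^{-1/5}$. Take a nonzero smooth $w$ supported in $(0,1)$ with $\int w=0$, and put $w_j(x)=\e b^2w(|x|/b-j)$ for $0\le j<1/b$. With $w_\omega=\sum_j\omega_jw_j$, we have $\psi_{g_\omega}''=-1+O(\e)$ and $g_\omega=g_*\{1+O(b^2)\}$. So $g_\omega\in\mathcal L(\kappa)$ for small $\e$ and large $n$. Moreover $P_*w_j^2\asymp b^5$, $\|w_j'\|_\infty\asymp b$, $y_j^2\asymp b^3$ and $|p_j|\lesssim b^4$, so $y\asymp b$. Finally,
\[
\I_{g_\omega}=1-\int w_\omega''g_\omega=1-\int w_\omega g_*''+O(b^2)=1+O(b^2).
\]
Lemma~\ref{l:cube} completes the proof.\qed

\subsection{Auxiliary lemma for Theorem~\ref{thm:lower}}\label{app:cube}

\begin{proof}[Proof of Lemma~\ref{l:cube}]
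Draw $\omega$ uniformly, and then draw the data from $g_\omega$. Put
\[
Z_j=\sum_iw_j(X_i)-np_j,\qquad Y_j=n^{-1/2}\sum_iw_j'(X_i).
\]
The normalizing constant of $g_\omega$ is $1+\sum_j\omega_jp_j$, and $n(\sum_j|p_j|)^2\to0$. So the posterior of $\omega$ is within a factor $2$ of the product law under which $\omega_j$ has odds $e^{Z_j}$.

Under every $g_\omega$, the mean and variance of $Z_j$ are $O(nP_*w_j^2)+o(1)=O(1)$. Also $Y_j$ is centered by symmetry, with $\EE Y_j^2\asymp y_j^2$ and $\EE Y_j^4\lesssim y_j^4$. By the Paley--Zygmund and Chebyshev inequalities, there are $c,C$ such that each $j$ belongs to
\[
\mathcal A=\{j:\ |Y_j|\ge cy_j,\ |Z_j|\le C\}
\]
with probability $\gtrsim1$. Since $\sum_{j\in\mathcal A}y_j^2\le y^2$, this sum is $\gtrsim y^2$ with probability $\gtrsim1$.

Fix such data, and fix $\omega_j$ for $j\notin\mathcal A$. Under the product law, the remaining $\omega_j$ have success probabilities bounded away from $0$ and $1$. For any real $z$, the variable $V=z+\sum_j\omega_jY_j$ thus has $\EE V^2\gtrsim y^2$ and $\EE V^4\lesssim(\EE V^2)^2$. Hence $|V|\gtrsim y$ with probability $\gtrsim1$, and the same is true under the posterior. Choose $z=\I_{g_*}\sqrt n\,T_n+\sqrt n\,\PP_n\psi_{g_*}'$. Then
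\[
\I_{g_*}\I_{g_\omega}^{-1/2}R_n(T_n;0,g_\omega)=V+(\I_{g_*}/\I_{g_\omega}-1)\sqrt n\,\PP_n\psi_{g_\omega}'=V+o_p(y),
\]
where the error does not depend on $T_n$. The lemma follows.
\end{proof}

\section{Technical facts}\label{app:facts}

\begin{fact}[{\cite[Section 2]{dr}, \cite[Theorem 2.7]{dss}}]\label{f:mle}
Let $Q$ be a nondegenerate distribution with finite support, identified with its distribution function. A unique log-concave density $f$ maximizes $\int\log f\,dQ$. Its support is the convex hull of the support of $Q$, and $\log f$ is continuous and piecewise linear there. Call the kinks and the two endpoints knots. If $F$ is the distribution function of $f$, then $\Gamma(x)=\int_{-\infty}^x(Q-F)$ is nonnegative and vanishes at every knot. At a knot $z$, $Q(z-)\le F(z)\le Q(z)$.
\end{fact}

\begin{fact}\label{f:bv}
For an interval $B$ and a finite signed measure $\nu$, $|\int_Bw\,d\nu|\lesssim\|w\|_B\sup_{A\subset B}|\nu(A)|$.
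\end{fact}

\begin{proof}
Write $w$ as a difference of nonnegative monotone functions bounded by $2\|w\|_B$, and integrate over their level sets, which are intervals.
\end{proof}

\begin{fact}\label{f:cvx}
If $p$ is convex on an interval containing $B$ and $y$, then $p_-(y)\lesssim\{1+\operatorname{dist}(y,B)/|B|\}\avg_B|p|$.
\end{fact}

\begin{proof}
The first, third and last fifths of $B$ each contain a point where $|p|\le5\avg_B|p|$. Two of these points lie on the same side of $y$, and $p(y)$ lies above the line through them.
\end{proof}

\begin{fact}\label{f:emp}
For an interval $B$ and $r\ge2$, the $L_r$ norm of $\sup_{A\subset B}n|E(A)|$ is at most $C_r\{1+nP(B)\}^{1/2}$. Moreover, $\EE W_j^2\lesssim1$ for $|j|\le\ell$.
\end{fact}

\begin{proof}
For the first claim, condition on the number of observations in $B$, and apply the Dvoretzky--Kiefer--Wolfowitz inequality and the moment bounds for the binomial distribution. For the second, let $\e=2^{-i}\ge1/(2N_j)$, and split $B_j^1$ into $O(1/\e)$ intervals of equal probability $\asymp\e u_j$. An interval with $P(A)\lesssim\e u_j$ meets $O(1)$ of them. The $L_r$ norm of the supremum of $n|E(A)|$ over such intervals is therefore $O(\e^{1/2-1/r}N_j^{1/2})$. Take $r=100$, divide by $\e^{0.48}N_j^{1/2}$, and sum over $i\ge0$.
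\end{proof}

\end{document}
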